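\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\atp}{\alpha_{t,p}(n)}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\DeclareMathOperator{\Bin}{Bin}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A short proof of the formula for the\\ $t$-stability number of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of vertices in a graph is \emph{$t$-stable} if each of its members has at most $t$ neighbours in the set. Fountoulakis, Kang and McDiarmid proved that, for fixed $t$ and $p$, the largest order of a $t$-stable set in the random graph $G_{n,p}$ is asymptotically almost surely one of two explicit values. Their proof rests on a saddle-point analysis of degree sequences. We give a short elementary proof, with a slightly better error term. Two direct counts of pairings replace the saddle-point analysis, and a single estimate covers all the partial overlaps in the second moment.
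\end{abstract}

\section{Introduction}

Let $t$ be a non-negative integer. A set $S$ of vertices in a graph $G$ is \emph{$t$-stable} if no vertex of $S$ has more than $t$ neighbours in $S$. The largest order of such a set is the \emph{$t$-stability number} $\alpha_t(G)$, so that $\alpha_0(G)$ is the usual stability number. The purpose of this paper is to give a simple proof of the theorem of Fountoulakis, Kang and McDiarmid~\cite{FKM10} that determines this parameter for a dense random graph.

One source of interest in $\alpha_t$ is colouring. The \emph{$t$-improper chromatic number} of $G$ is the least number of $t$-stable sets needed to cover its vertices, and so it is at least $|V(G)|/\alpha_t(G)$.

As usual, $G_{n,p}$ has vertex set $\{1,\ldots,n\}$, and its edges appear independently with probability $p$. Throughout, $t$ and $0<p<1$ are fixed, $b:=1/(1-p)$ and $0^0:=1$. Constants implicit in $O(\cdot)$ depend only on $t$ and $p$. An event holds \emph{asymptotically almost surely (a.a.s.)} if its probability is $1-o(1)$ as $n\to\infty$.

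\subsection{Related background}

The case $t=0$ goes back to Matula~\cite{Mat76}, Grimmett and McDiarmid~\cite{GrMc75}, and Bollob\'as and Erd\H{o}s~\cite{BoEr76}, whose first and second moment framework we use. For $t\ge1$ it remains true that $\alpha_t(G_{n,p})\sim2\log_b n$ a.a.s.; Kang and McDiarmid~\cite{KaMc10} showed this even for $t=o(\ln n)$.

The precise formula was obtained in~\cite{FKM10}. There the first moment is computed in three stages. A weighted count of degree sequences is estimated by contour integration, the dominant number of edges is located by comparing consecutive terms, and the asymptotic enumeration of graphs with given degrees~\cite{BeCa78,Bol80} is applied. The second moment is then split into two ranges of overlap, which are handled by different arguments. The same authors later treated sets of bounded \emph{average} degree by large deviations~\cite{FKM14}. For $t\ge1$ that problem has a different answer.

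Recently, Akhmejanova and Kozhevnikov~\cite{AkKo26} proved two-point concentration for a wide family of graph classes, including the graphs of maximum degree at most $t$. They use a weighted second moment with three ranges of overlap. Their theorem needs no precise enumeration, but it locates the two values only up to a factor $1+o(1)$, and so it does not give the formula. We know of no earlier proof of the formula other than the original one.

\subsection{The results of this paper}

We prove the main theorem of~\cite{FKM10} in the following form.

\begin{theorem}\label{main}
Let
\[
\atp:=2\log_b n+(t-2)\log_b\log_b n+\log_b(t^t/t!^2)+t\log_b(2bp/e)+2\log_b(e/2)+1.
\]
If $\eps=\eps(n)>0$ satisfies $\eps\sqrt{\ln n}\to\infty$, and in particular if $\eps>0$ is fixed, then a.a.s.
\[
\lfloor\atp-\eps\rfloor\le\alpha_t(G_{n,p})\le\lfloor\atp+\eps\rfloor .
\]
\end{theorem}

\noindent
In~\cite{FKM10} this is shown under the slightly stronger assumption $\eps\gg\ln\ln n/\sqrt{\ln n}$.

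From now on we abbreviate $\atp$ to $\alpha$. Let $X_k$ be the number of $t$-stable sets of order $k$ in $G_{n,p}$, and let $\mu_k:=\ex(X_k)$. Both bounds in Theorem~\ref{main} come from the next estimate, which is a uniform version of Theorem~2 of~\cite{FKM10}.

\begin{theorem}\label{expectation}
Uniformly for $n\ge2$ and $1\le k\le\sqrt n$,
\[
\mu_k=b^{k(\alpha-k)/2}\left(\frac{k}{2\log_b n}\right)^{(t-2)k/2}e^{O(\sqrt k)}.
\]
\end{theorem}

The counting is done in Section~\ref{counting}. Like~\cite{FKM10}, we start from the configuration model of Bender and Canfield~\cite{BeCa78} and Bollob\'as~\cite{Bol80}. The simplification is to bound the weight of a degree sequence by a product over the vertices. The sum over all degree sequences then factorises, so there is no coefficient to extract and no dominant term to find. For the matching lower bound we build pairings one pair at a time, avoiding loops and repeated edges. This is a familiar device; compare Steger and Wormald~\cite{StWo99}. Theorem~\ref{expectation} and the upper bound in Theorem~\ref{main} follow in Section~\ref{first}.

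The lower bound is completed in Section~\ref{second}. If $A$ and $B$ are $t$-stable, then few edges join $B\cap A$ to $B\setminus A$, a fact used in~\cite{FKM10} for large overlaps. We count these edges from the smaller side, and we also use the fact that $B\setminus A$ is itself $t$-stable, so that Theorem~\ref{expectation} applies to it. This makes a division into ranges unnecessary.

The only outside results used to prove the two theorems are Stirling's formula and the inequalities of Markov and Chebyshev.

\section{Counting graphs of maximum degree at most $t$}\label{counting}

For $k\ge1$, let
\[
Z_k:=\sum_H (bp)^{e(H)},
\]
where $H$ runs over the graphs on $\{1,\ldots,k\}$ of maximum degree at most $t$, and $e(H)$ is the number of edges of $H$.

\begin{lemma}\label{count}
With $x:=\sqrt{tbpk/e}$, we have $Z_k=(x^t/t!)^k\,e^{O(\sqrt k)}$ for all $k\ge1$.
\end{lemma}

\begin{proof}
If $t=0$, then $Z_k=1$ and there is nothing to prove. Let $t\ge1$. By adjusting the implicit constant, we may assume that $k$ is large. In both halves of the proof, each vertex is given some \emph{points}, and a pair of points represents an edge between their vertices.

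\medskip\noindent
\emph{Upper bound.} Fix degrees $d_1,\ldots,d_k\in\{0,\ldots,t\}$ with sum $2m$, and give $d_i$ points to vertex $i$. By Stirling's formula, the number of ways to split the points into pairs is
\[
\frac{(2m)!}{2^m m!}\le C\left(\frac{2m}{e}\right)^m\le C\left(\frac{tk}{e}\right)^m
\]
for an absolute constant $C$. Each graph with the given degrees arises from $\prod_i d_i!$ of these pairings. Hence such graphs contribute to $Z_k$ at most
\[
C\,\frac{(tbpk/e)^m}{\prod_i d_i!}=C\prod_{i=1}^k\frac{x^{d_i}}{d_i!}.
\]
Summing over the degrees, and noting that $k/x=O(\sqrt k)$, we get
\[
Z_k\le C\left(\sum_{d=0}^t\frac{x^d}{d!}\right)^k
=C\left(\frac{x^t}{t!}\right)^k\bigl(1+O(1/x)\bigr)^k
=\left(\frac{x^t}{t!}\right)^k e^{O(\sqrt k)}.
\]

\medskip\noindent
\emph{Lower bound.} Now give $t$ points to every vertex, and set $m:=\lfloor(tk-t^2)/2\rfloor$. Order the points, and perform the following step $m$ times. Take the first unpaired point, belonging to $v$ say, and pair it with an unpaired point that belongs neither to $v$ nor to a current neighbour of $v$.

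Since $v$ has at most $t-1$ current neighbours, this rule excludes at most $t^2$ points. So when $i<m$ pairs have been formed, there are at least $tk-2i-t^2\ge2(m-i)$ choices. Two runs that differ give different pairings, because at their first difference the same point receives different partners. We thus obtain at least $2^m m!\ge(2m/e)^m$ pairings, each representing a simple graph with $m$ edges and maximum degree at most $t$. A graph arises at most $t!^k$ times, since at each vertex there are at most $t!$ ways to assign distinct points to the incident edges. As $2m=tk-O(1)$, it follows that
\[
Z_k\ge\frac{(2mbp/e)^m}{t!^k}
=\frac{x^{2m}}{t!^k}\left(\frac{2m}{tk}\right)^m
=\left(\frac{x^t}{t!}\right)^k e^{O(\ln k)}.\qedhere
\]
\end{proof}

\section{The expected number of $t$-stable sets -- proof of Theorem~\ref{expectation}}\label{first}

A given $k$-set induces a given graph $H$ with probability $b^{-\binom k2}(bp)^{e(H)}$. For $1\le k\le\sqrt n$ we have $\binom nk=\Theta(n^k/k!)=(en/k)^k e^{O(\sqrt k)}$. Therefore, by Lemma~\ref{count},
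\[
\mu_k=\binom nk b^{-\binom k2}Z_k
=\left(\frac{e^2n^2\,b\,(tbp/e)^t}{t!^2}\;k^{t-2}\,b^{-k}\right)^{k/2}e^{O(\sqrt k)}.
\]
The definition of $\alpha$ says precisely that
\[
b^{\alpha}=\frac{e^2n^2\,b\,(tbp/e)^t}{t!^2}\;(2\log_b n)^{t-2},
\]
and Theorem~\ref{expectation} follows.\qed

\subsection*{The upper bound in Theorem~\ref{main}}

Decreasing $\eps$ strengthens both bounds in the theorem, so we may assume that $\eps\le2$. If $k=\alpha+O(1)$, then $k/(2\log_b n)=1+O((\ln k)/k)$, and Theorem~\ref{expectation} becomes
\begin{equation}\label{near}
\mu_k=b^{k(\alpha-k)/2+O(\sqrt k)}.
\end{equation}
For such $k$ we also have $\eps\sqrt k\to\infty$.

Take $k=\lfloor\alpha+\eps\rfloor+1$. Then $\mu_k\le b^{-\eps k/2+O(\sqrt k)}\to0$, so a.a.s.\ $X_k=0$ by Markov's inequality. Subsets of $t$-stable sets are $t$-stable, and hence a.a.s.\ $\alpha_t(G_{n,p})\le k-1$.

\subsection*{The lower bound in Theorem~\ref{main}}

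Take $k=\lfloor\alpha-\eps\rfloor$. Now~\eqref{near} gives $\mu_k\ge b^{\eps k/2+O(\sqrt k)}\to\infty$. The following lemma therefore completes the proof of Theorem~\ref{main}.

\begin{lemma}\label{exists}
Let $k=k(n)\le\sqrt n$ be such that $k\to\infty$ and $\mu_k\to\infty$. Then a.a.s.\ $X_k>0$.
\end{lemma}

\section{The second moment -- proof of Lemma~\ref{exists}}\label{second}

Let $A$ and $B$ be $k$-sets of vertices, and write
\[
j:=|B\setminus A|,\qquad \ell:=|B\cap A|=k-j,\qquad s:=\min\{j,\ell\}.
\]
If both $A$ and $B$ are $t$-stable, then the following three events occur:
\begin{itemize}
\item $A$ is $t$-stable;
\item $B\setminus A$ is $t$-stable;
\item at most $ts$ of the $j\ell$ pairs between $B\setminus A$ and $B\cap A$ are edges.
\end{itemize}
These events depend on disjoint sets of pairs, so they are independent. Given $A$ and $j$, there are at most $\binom kj\binom nj$ choices for $B$. Hence, with $\mu_0=1$,
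\begin{equation}\label{moment}
\ex(X_k^2)\le\mu_k\sum_{j=0}^k T_j,
\qquad\text{where}\quad
T_j:=\binom kj\,\mu_j\,\prob\bigl(\Bin(j\ell,p)\le ts\bigr).
\end{equation}

Clearly $T_0=1$ and $T_k=\mu_k$. For $0<j<k$ we bound the three factors of $T_j$ in turn. First,
\[
(k/j)^j\le\binom kj\le k^s.
\]
Next, Theorem~\ref{expectation}, applied to both $j$ and $k$, gives
\[
\mu_j=\mu_k^{j/k}\,b^{j\ell/2}\,(j/k)^{(t-2)j/2}\,e^{O(\sqrt k)}
\le\mu_k^{j/k}\,b^{j\ell/2}\,k^s\,e^{O(\sqrt k)},
\]
because $(j/k)^{(t-2)j/2}\le(k/j)^j$. Finally, $j\ell\ge sk/2\ge ts$ for large $n$, and a union bound over the sets of $j\ell-ts$ non-edges yields
\[
\prob\bigl(\Bin(j\ell,p)\le ts\bigr)\le\binom{j\ell}{ts}b^{ts-j\ell}\le(bk^2)^{ts}\,b^{-j\ell}.
\]
We multiply these bounds and use $j\ell\ge sk/2$ once more. Uniformly for $0<j<k$,
\begin{equation}\label{term}
T_j\le\mu_k^{j/k}\,b^{-j\ell/2+O(s\ln k+\sqrt k)}=\mu_k^{j/k}\,b^{-(1/2+o(1))j\ell}.
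\end{equation}
Since $j\ell\ge k-1$ and $\mu_k\to\infty$, this is at most $\mu_k b^{-k/3}$ for large $n$. By Chebyshev's inequality and~\eqref{moment},
\[
\prob(X_k=0)\le\frac{\ex(X_k^2)}{\mu_k^2}-1\le\frac1{\mu_k}+kb^{-k/3}\to0.
\]
This proves Lemma~\ref{exists}, and with it Theorem~\ref{main}.\qed

\subsection*{A remark on the lower tail}

The application to improper colouring in~\cite{FKM10} uses an exponential bound on the lower tail of $\alpha_t(G_{n,p})$. This is not needed for Theorem~\ref{main}, but it too can be read off from~\eqref{term}. As in~\cite{FKM10}, we replace Chebyshev's inequality by Janson's, here in the form due to Riordan and Warnke~\cite{RiWa15}. It states that if $X$ counts how many of the decreasing events $E_1,\ldots,E_N$ occur in $G_{n,p}$, then $\prob(X=0)\le\exp(-(\ex X)^2/D)$. Here $D$ is the sum of $\prob(E_u\cap E_v)$ over the ordered pairs $(u,v)$ such that $u=v$ or $E_u$ and $E_v$ are dependent.

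Let $\eps\le2$ be as in Theorem~\ref{main}, and let $k=\lfloor\alpha-\eps\rfloor$. Two $k$-sets sharing at most one vertex give independent events, so $D\le\mu_k\sum_{j=0}^{k-2}T_j$. We have $b^k=n^{2+o(1)}$, and~\eqref{near} shows that $\mu_k^{1/k}=O(1)$ and $\mu_k\ge n^{(1+o(1))\eps}$. Thus~\eqref{term} gives $T_1=o(1)$, and $T_j\le\mu_k n^{-2+o(1)}$ for $2\le j\le k-2$. Hence $D/\mu_k^2\le2/\mu_k+n^{-2+o(1)}$ for large $n$, and
\[
\prob\bigl(\alpha_t(G_{n,p})<\lfloor\atp-\eps\rfloor\bigr)\le\exp\bigl(-n^{(1+o(1))\eps}\bigr).
\]

\end{document}
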